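\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\title[Bi-Hermitian structures in a prescribed class]{Bi-Hermitian structures in a prescribed Novikov class on complex surfaces of class VII}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Apostolov, Bailey and Dloussky deformed a locally conformally K\"ahler form $F$ on a twisted Poisson surface of class VII into bi-Hermitian structures lying in the Novikov classes $t[F]$, for small $t$. We remove the smallness assumption. If the zero divisor of the Poisson structure is not reduced, the classes which occur are exactly those positive on all rational curves. If it is reduced, we realize every such class below an explicit threshold, and show that the threshold is exact for circle-invariant structures.
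\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-Hermitian} structure on a complex surface $S=(M,J)$ is a conformal class together with two orthogonal complex structures $J_+=J$ and $J_-\not\equiv\pm J$ defining the same orientation. Their commutator gives a holomorphic section $\sigma$ of $\mathcal K_S^*\otimes\mathcal L$, where $\mathcal L$ is the complexification of a flat real line bundle $L$ \cite{AGG}. We consider compact surfaces of class VII, and structures with $J_+\neq J_-$ at every point.

Such a structure is encoded by one $2$-form. Let $\tilde S$ be the universal cover and $\Gamma$ its deck group. Forms with values in $L^*$ are the forms on $\tilde S$ satisfying $\gamma^*\eta=\chi(\gamma)\eta$ for a certain character $\chi:\Gamma\to\R_{>0}$; we call them \emph{automorphic}. Let $\Omega$ be the automorphic meromorphic $2$-form with $(\operatorname{Im}\Omega)^{-1}=\operatorname{Re}\sigma$. It has no zeros, and its polar divisor $D$ is the zero divisor of $\sigma$. A \emph{bi-Hermitian form} for $\sigma$ is a smooth, real, closed, automorphic $2$-form $\omega$ such that
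\begin{equation}\label{BH}
\omega^{1,1}>0,\qquad (\Omega+\omega)^2=0\ \text{ outside } D.
\end{equation}
By \cite[Thm.~6.2]{Gu} and \cite[Props.~2.3 and 2.4]{ABD}, these forms give precisely the structures under consideration. Thus, once $\sigma$ is fixed, a bi-Hermitian structure has a \emph{Novikov class} $[\omega]\in H^2(M,L^*)$, which plays the part of the K\"ahler class. This class is \emph{positive}, in the sense that its integral over each compact curve of $\tilde S$ is positive. (These curves are the lifts of the rational curves of $S$.)

\medskip
A \emph{locally conformally K\"ahler} (lcK) metric with Lee bundle $L$ is given by an automorphic K\"ahler form on $\tilde S$. Our standing hypothesis is that of Apostolov, Bailey and Dloussky \cite{ABD}:
\begin{enumerate}
\item[(H)] $S$ is a compact surface of class VII with an lcK form $F$ of Lee bundle $L$, and $0\neq\sigma\in H^0(S,\mathcal K_S^*\otimes\mathcal L)$.
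\end{enumerate}
Their main theorem, a counterpart of Goto's theorem \cite{Go} for K\"ahler surfaces, asserts that a bi-Hermitian form then exists. It is obtained as a power series in $t$, lies in the class $t[F]$, and is known to converge and be positive only for small $t>0$.

Later work has dealt with the question of which surfaces occur. Fujiki and Pontecorvo \cite{FP} applied the theorem to parabolic Inoue surfaces, and Apostolov and Dloussky \cite{AD3} found an obstruction on intermediate Kato surfaces; see \cite{Po} for a survey. The blow-up construction of Cavalcanti and Gualtieri \cite{CG} is again perturbative. Here we ask which \emph{classes} occur. On K\"ahler manifolds the corresponding classes are called $\sigma$-compatible in \cite{APS}.

If $D=0$, then $S$ is a Hopf surface, $H^2(M,L^*)=0$, and there is nothing to add to \cite{ABD}. Otherwise the answer depends on whether $D$ is reduced.

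\begin{thm}\label{main}
Assume \textup{(H)}, and suppose that $D$ has a multiple component. Then a class in $H^2(M,L^*)$ contains a bi-Hermitian form for $\sigma$ if and only if it is positive. In particular, $t[F]$ contains one for every $t>0$.
\end{thm}

No minimality is assumed. The theorem always applies when the minimal model $S_0$ of $S$ is an intermediate Kato surface.

\medskip
Suppose now that $D\ne0$ is reduced. By Proposition~\ref{list} below, $S_0$ is a primary Hopf surface or a parabolic Inoue surface. Put $n=b_2(S_0)$. There are coordinates in which
\begin{equation}\label{normal}
\Omega=-i\,dz\wedge\frac{dw}{w},\qquad \gamma(z,w)=\big(\lambda z,\ a(\lambda z)^nw\big),\qquad 0<\lambda<1,
\end{equation}
where $\gamma$ generates $\Gamma$. The only exceptions are the non-diagonal Hopf surfaces, for which $\gamma(z,w)=(\lambda z+\eps w^m,aw)$ with $a^m=\lambda$. If $n>0$, the fibre $\{z=0\}$ of $\tilde S_0$ is a chain of rational curves $C_j$, $j\in\Z$, and $wz^{-j}$ is a coordinate on $C_j$. The surface $\tilde S$ is obtained by blowing up the orbits of finitely many points $(z_i,0)$, $z_i\neq0$. A repeated point is blown up on the strict transform of $\{w=0\}$. Let $E_i$ be the total transform of the exceptional curve of the $i$-th point. For a positive class $\cc$ set
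$$h_i=\frac1{2\pi}\int_{E_i}\cc,\qquad \ell_j=\frac1{2\pi}\sum_{l\ge j}\int_{C_l}\cc,$$
and
\begin{equation}\label{Theta}
\Theta(\cc)=|a|\,\ell_1\cdots\ell_n\prod_i\max\Big(1,\Big|1+\frac{h_i}{z_i}\Big|\Big).
\end{equation}

\begin{thm}\label{reduced}
Assume \textup{(H)}, and suppose that $D\neq0$ is reduced.
\begin{enumerate}
\item[\rm(i)] Every positive class $\cc$ with $\Theta(\cc)<1$ contains a bi-Hermitian form for $\sigma$.
\item[\rm(ii)] Suppose $S_0$ is not a non-diagonal Hopf surface. Then $\cc$ contains a bi-Hermitian form for $\sigma$ invariant under $w\mapsto e^{i\theta}w$ if and only if $\cc$ is positive and $\Theta(\cc)<1$.
\end{enumerate}
\end{thm}

When $b_2(S)>0$, the function $t\mapsto\Theta(t[F])$ is non-decreasing, is less than $1$ for small $t$, and is unbounded. The power series of \cite{ABD} is invariant if the data used to build it are. It can therefore never be continued as a family of bi-Hermitian forms up to the time when $\Theta(t[F])=1$, although invariant bi-Hermitian forms exist at all earlier times. We do not know whether $\Theta<1$ is necessary without symmetry; see Question~\ref{q}.

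\medskip
We use two known constructions. One is the Hamiltonian flow of \cite{AGG,Hi,Gu}, applied to Hopf surfaces in \cite{AD0} and \cite[Rem.~5.1]{ABD}. The other is the Gibbons--Hawking ansatz of Streets and Ustinovskiy \cite{SU}, in which we sum monopoles over a group of dilations, as LeBrun \cite{LB} did for anti-self-dual metrics. The main new step for Theorem~\ref{main} is to choose a potential whose Monge--Amp\`ere measure is concentrated very near $D$, so that its flow stays positive for a prescribed time.

\section{Preliminaries}

Write $\Omega=\alpha+i\beta$ and $dd^c=2i\del\bar\del$. Divisors on $S$ and their preimages in $\tilde S$ are denoted by the same letter. Let $\omega$ be a real $2$-form with $(\Omega+\omega)^2=0$. We have $J=\beta^{-1}\alpha$, and $\Omega+\omega$ is of type $(2,0)$ for $J'=J+\beta^{-1}\omega$. The equation $J'^2=-1$ is the form in which the second condition of \eqref{BH} appears in \cite{ABD}, and $J_-=-J'$. Since $\beta^{-1}$ is skew,
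\begin{equation}\label{tame}
\omega(X,J'X)=\omega(X,JX).
\end{equation}
The function $u=\omega^2/4\alpha^2$ is smooth on $S$ and vanishes on $D$. Expanding $(\Omega+\omega)^2=0$ gives
\begin{equation}\label{angle}
\omega=\omega^{1,1}-2u\alpha,\qquad(\omega^{1,1})^2=4u(1-u)\,\alpha^2 .
\end{equation}
Outside $D$, therefore, $\omega^{1,1}$ is definite exactly where $0<u<1$.

\medskip
The following description is assembled from known results in Appendix~\ref{app}. Let $D_0$ be the zero divisor of $\sigma$ on $S_0$.

\begin{prop}\label{list}
Under \textup{(H)}, the centre of each blow-up in $S\to S_0$ lies on the zero divisor of $\sigma$. If $D=0$, then $S$ is a Hopf surface. Otherwise one of the following holds.
\begin{enumerate}
\item[\rm(I)] $D$ is a reduced elliptic curve, and $(S,\Omega)$ is as described before Theorem~\ref{reduced}.
\item[\rm(II)] $S_0$ is a Hopf surface and $D_0=m\{\zeta=0\}$, where $m\ge2$ and $\zeta$ is a coordinate on $\C^2$. If $G=-\log|\zeta|$, then $e^{-\nu G}$ is automorphic for some $\nu>0$.
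\item[\rm(III)] $S_0$ is an intermediate Kato surface, and $D_0$ contains all its curves. There is a positive pluriharmonic function $G$ on $\tilde S_0\setminus D_0$, with a logarithmic pole along every curve, such that $G\circ\gamma=kG$ for a generator $\gamma$ of $\Gamma$ and some $k\ge2$. The function $G^{-\nu}$ is automorphic for some $\nu>1$.
\end{enumerate}
\end{prop}

In case (III) the compact curves $C_i$ of $\tilde S$ have normal crossings. Their dual graph is an infinite chain, which we call the \emph{spine}, with finite trees attached to it.

\begin{lem}\label{periods}
In case \textup{(III)}, let $a_i$ be real numbers with $a_{\gamma i}=\chi(\gamma)a_i$. There are $c_i$ with $c_{\gamma i}=\chi(\gamma)c_i$ and $\sum_jc_j\,C_j\cdot C_i=a_i$. If all $a_i>0$, then $c_i>0$ on the spine. In every case, a class in $H^2(M,L^*)$ is determined by its integrals over the compact curves of $\tilde S$.
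\end{lem}

\begin{proof}
Let $g_i>0$ be the coefficient of the pole of $G$ along $C_i$, so that $\sum_jg_jC_j\cdot C_i=0$. With $c_i=g_if_i$, the equations become
$$\sum_{j\text{ adjacent to }i}g_ig_j(f_j-f_i)=g_ia_i.$$
Orient the spine in the direction of $\gamma$, and the trees away from the spine. For an edge $i\to j$, let $I_{ij}$ be the sum of $g_la_l$ over all vertices $l$ which can be reached from $j$, including $j$. It converges because $\gamma$ multiplies $g_la_l$ by $k^{1-\nu}<1$. Define $f$ by $f_i-f_j=I_{ij}/g_ig_j$ and by $f\to0$ at the forward end of the spine. This gives the required $c_i$. The same formula, with $g_i=1$, works on a parabolic Inoue surface.

It suffices to prove the last claim for $S_0$. On a Hopf surface $H^2(M,L^*)=0$. On a Kato surface this space has dimension $b_2$ by \cite[Thm.~1.5]{AD2}, and $b_2$ is the number of rational curves. We have just seen that the period map is onto, so it is injective.
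\end{proof}

\medskip
By a \emph{potential} we mean an automorphic function $\phi$ on $\tilde S\setminus D$ which is locally the sum of a smooth function and $-\sum c_j\log|s_j|$. Here the $s_j$ are equations of the components of $D$, and the \emph{coefficients} $c_j$ are real constants. The form $dd^c\phi$ extends smoothly across $D$, and we use the same symbol for the extension. We call $\phi$ psh, or strictly psh, if this form is semi-positive, or positive.

Define a real vector field $X$ by $\iota_X\Omega=-2i\del\phi$. Since $\sigma$ is divisible by each $s_j$, it extends to a smooth vector field on $S$ tangent to $D$. Let $\Psi_t$ be its flow. As $L_X\Omega=dd^c\phi$,
\begin{equation}\label{flow}
\Psi_t^*\Omega=\Omega+\omega_t,\qquad\omega_t=\int_0^t\Psi_s^*(dd^c\phi)\,ds\in t[dd^c\phi].
\end{equation}
In particular $(\Omega+\omega_t)^2=0$. Put $u_t=\omega_t^2/4\alpha^2$.

\begin{lem}\label{ham}
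If $\phi$ is strictly psh and $u_t<1$ for $0\le t\le1$, then $\omega_1$ is a bi-Hermitian form.
\end{lem}

\begin{proof}
Let $J_t=\Psi_t^*J=J+\beta^{-1}\omega_t$. At a point of $D$ we have $J_t=J$, so the integrand in \eqref{flow} is positive. At any other point $\omega_t$ tames $J$ for small $t>0$. As long as it does, it also tames $J_t$ by \eqref{tame}, and hence
$$\tfrac{d}{dt}\,\omega_t^2=2\omega_t\wedge\Psi_t^*(dd^c\phi)>0.$$
At a first time when taming fails we would thus have $0<u_t<1$, which contradicts \eqref{angle}.
\end{proof}

\medskip
We next put the ansatz of \cite{SU} in a form that keeps $J$ fixed. Let $\Omega=-i\,dz\wedge dw/w$, with $z=x+iy$ and $w=e^{\tau+i\theta}$. Let $\omega$ be a closed, circle-invariant form taming $J$, and define $h$ by $\iota_{\del_\theta}\omega=-dh$. Then $\del h/\del\tau>0$, so we may regard $\tau$ as a function of $(z,h)$. Write $\omega=dh\wedge d\theta+\eta$, with $\eta$ a form in $(x,y,h)$. The equation $(\Omega+\omega)^2=0$ reads
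$$d(z+h)\wedge(\eta-i\,dz\wedge d\tau)=0.$$
This says that, for some function $B(z,h)$,
\begin{equation}\label{ansatz}
\omega=dh\wedge(d\theta+\tau_y\,dx-\tau_x\,dy)+B\,(dx+dh)\wedge dy .
\end{equation}
One finds
\begin{equation}\label{uB}
\omega^2=2B\,dx\wedge dy\wedge dh\wedge d\theta,\qquad u=B/4\tau_h.
\end{equation}
Let $\Delta=\del_x^2+\del_y^2$. The form \eqref{ansatz} is closed if and only if
\begin{equation}\label{linear}
\Delta\tau+B_h-B_x=0,
\end{equation}
and by \eqref{angle} it tames $J$ if and only if
\begin{equation}\label{AB}
B>0,\qquad A:=4\tau_h-B>0 .
\end{equation}
These conditions are linear in $(\tau,B)$. Every function $K(z,h)$ gives a solution $(K_h-K_x,-\Delta K)$ of \eqref{linear}.

For a first example, fix a constant $u\in(0,1)$ and put $\kappa=2\sqrt{u(1-u)}$. On $\C^2$, with $z=\zeta_1\zeta_2$ and $w=\zeta_1$, consider the constant form
\begin{equation}\label{flat}
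\tfrac{i\kappa}2(d\zeta_1\wedge d\bar\zeta_1+d\zeta_2\wedge d\bar\zeta_2)-2u\alpha.
\end{equation}
It satisfies \eqref{BH}. Its moment map is $h=\kappa v-2ux$, where $v=\frac12(|\zeta_1|^2-|\zeta_2|^2)$. It therefore corresponds to the pair $(\tau^0,4u\tau^0_h)$, where
$$\tau^0=\tfrac12\log(r+v),\qquad v=\frac{h+2ux}{\kappa},\qquad r=\sqrt{|z|^2+v^2},\qquad\tau^0_h=\frac1{2\kappa r}.$$
Let $\HH=\C\times[0,\infty)$. For a point $P=(z_P,h_P)$ with $h_P>0$, put $P^*=(z_P+h_P,-h_P)$. The \emph{monopole} with pole $P$ is
$$\tau_P=\tau^0(\cdot-P)-\tau^0(\cdot-P^*),\qquad B_P=4u\,\del_h\tau_P .$$
A direct computation gives $r(\cdot-P^*)^2-r(\cdot-P)^2=hh_P/u$. Hence, on $\HH$,
\begin{equation}\label{monopos}
B_P\ge0,\qquad A_P=4(1-u)\,\del_h\tau_P\ge0 .
\end{equation}
The function $\tau_P$ is smooth on $\HH$ away from the vertical segment joining $P$ to $(z_P,0)$. Along that segment, $P$ excepted, $\tau_P-\log|z-z_P|$ is smooth. As $p\to\infty$ in $\HH$, the derivatives of $\tau_P$ of order $l\ge0$ are $O(|p|^{-1-l})$.

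\begin{lem}\label{extend}
Let $(\tau,B)$ satisfy \eqref{linear} and \eqref{AB} near $p=(z_0,h_0)\in\HH$, away from its singularities. For $j\in\Z$ put $w_j=w(z-z_0)^{-j}$ and $\tau_j=\tau-j\log|z-z_0|$. Define $h$ by $\log|w|=\tau(z,h)$. Then \eqref{ansatz} extends to a smooth form taming $J$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $h_0>0$, and $\tau_j$, $B$ are smooth: in the chart $(z,w_j)$;
\item[\rm(b)] $h_0=0$, and $\tau_j-\frac12\log h$, $B$ are smooth, with $B(p)>0$: in the chart $(z,w_j)$, across $w_j=0$;
\item[\rm(c)] $h_0>0$, and $\tau_j-\tau_p$, $B-B_p$ are smooth: in the chart $(w_j,1/w_{j+1})$, across the origin.
\end{enumerate}
\end{lem}

\begin{proof}
Formula \eqref{ansatz} is unchanged if $(\tau,\theta)$ is replaced by $(\tau_j,\arg w_j)$. This proves (a), and lets us assume $j=0$.

In case (b), $h$ is $|w|^2$ times a smooth positive function of $(z,|w|^2)$. So $\omega$ is smooth. Along $w=0$ it is the sum of $B\,dx\wedge dy$ and a positive multiple of $i\,dw\wedge d\bar w$.

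In case (c), write $\tau=\tau^0(\cdot-p)+f$ with $f$ smooth, and pull $f$ back to the model \eqref{flat}. The map
$$(\zeta_1,\zeta_2)\mapsto(w,1/w_1)=(e^f\zeta_1,e^{-f}\zeta_2)$$
is a local diffeomorphism. In the coordinates $\zeta$, the form $\omega$ is \eqref{flat} plus the pull-back of a smooth form by the quadratic map $(z,h)$. The second term is smooth and vanishes at the origin.
\end{proof}

Suppose there are $l$ poles above $z_0$, and $j=0$ above the highest one. Then $j$ increases by one each time we pass down through a pole. The charts in the lemma are exactly those of the $l$-fold blow-up of $(z_0,0)$ along $\{w=0\}$. The form $\omega$ restricts to $dh\wedge d\theta$ on the fibre. So the total transforms of the exceptional curves have areas $2\pi h_P$, in decreasing order. Note that the numbers $h_i$ of a positive class do decrease strictly along such a sequence of blow-ups.

\section{Proof of Theorem~\ref{main}}

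We are in case (II) or (III), and must realize a given positive class $\cc$.

Blowing up a point where $D$ has multiplicity at least two creates a new component of $D$; blowing up a point of multiplicity one does not. We factor $S\to S'\to S_0$, performing the blow-ups of the first kind first. All compact curves of $\tilde S'$ then lie in the zero divisor $D'$ of $\sigma$, which has normal crossings. The push-forward $\cc'$ of $\cc$ is positive. We shall realize $\cc'$ by Lemma~\ref{ham}, and then pass to $S$ by inserting monopoles.

Let $C$ be a component of $D'$ of multiplicity one. It is rational, and adjunction gives $(D'-C)\cdot C=2$. If $C$ met two components of multiplicity one, so would they, and $D'$ would be a reduced infinite chain. This is false in cases (II) and (III). So $C$ meets just one other component $C'$, and $C'$ has multiplicity two. We call $C$ a \emph{tip}. Tips do not belong to the spine, and the centres of $S\to S'$ lie on tips, away from the nodes.

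\begin{lem}\label{darboux}
Near a tip $C$ with $C^2=-d$ there are functions $z,w$ and a constant $g>0$ such that
$$\Omega=-i\,dz\wedge dw/w,\qquad G=-g\log|w|.$$
Moreover $(z,w)$ are coordinates along $C\setminus C'\cong\C$, and $(1/z,wz^d)$ are coordinates at $C\cap C'$.
\end{lem}

\begin{proof}
The coefficients of $G$ along $C$ and $C'$ are $g$ and $dg$. On a tubular neighbourhood of $C$ we can thus write $G=-g\log|w|$, where $w$ is holomorphic with divisor $C+dC'$. Write $\Omega=-i\,\vartheta\wedge dw/w$. Near a large disc in $C\setminus C'$, define $z$ by integrating $\vartheta$ along the discs $w=\mathrm{const}$.

At the node choose coordinates $(s,s')$ with $w=s^ds'$. On the level curves of $w$,
$$\vartheta=\sum_{i,j\ge0} a_{ij}s^{i-2}s'^j\,ds=\sum_{i,j\ge0} a_{ij}s^{i-2-dj}w^j\,ds,\qquad a_{00}\ne0 .$$
The circles $|s|=\mathrm{const}$ bound discs in these curves, so $a_{ij}=0$ when $i=1+dj$. Hence $\sum a_{ij}s^{i-1}s'^j/(i-1-dj)$ is a convergent primitive. It differs from $z$ by a holomorphic function of $w$. So $z$ extends, and $sz$ is a unit.
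\end{proof}

Put $q=|w|^2(1+|z|^2)^d$. This function is smooth near $C$, and the sets $V=\{q<q_0\}$ form a basis of neighbourhoods of $C$. Let $2\pi b=\int_C\cc'$. For one tip in each $\Gamma$-orbit, fix a smooth function $f(z)$ such that $f-b\log|z|$ is smooth at infinity and $dd^cf$ is a K\"ahler form on $C$. We shall specify $f$ at the end.

We write $\rmax$ for a regularized maximum which commutes with adding a constant to both arguments, and equals the maximum when they differ by at least $1$. Gluing of this kind was used on Kato surfaces by Brunella \cite{Br}.

\begin{lem}\label{initial}
There is a potential $\phi_0$ on $\tilde S'$ with $dd^c\phi_0\in\cc'$ which is strictly psh near $D'$, and everywhere in case \textup{(II)}. In case \textup{(III)} its coefficients on the spine are positive. On a neighbourhood $V$ of each chosen tip,
\begin{equation}\label{model}
\phi_0=c\log|w|+f(z)+q+\mathrm{const},
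\end{equation}
where $c$ does not depend on $f$.
\end{lem}

\begin{proof}
A potential $\phi$ in the right class exists by Lemma~\ref{periods} in case (III), and by the negative definiteness of the exceptional curves in case (II).

On each compact curve choose a smooth function $v$ with $dd^c\phi+dd^cv>0$ along the curve. Near each node choose a smooth $v'$ with $dd^c\phi+dd^cv'>0$. On each branch, add to $v$ a small cut-off logarithmic pole at the node and take $\rmax$ with $v'-N$, where $N$ is large. The resulting functions are the restrictions of one smooth function, equal to $v'-N$ near the nodes. Add it to $\phi$, together with a large multiple of a cut-off squared distance to the curves. This makes $\phi$ strictly psh near all compact curves. As $\Gamma$ permutes these curves freely, all choices can be made equivariantly.

A Hopf surface has positive strictly psh automorphic functions $\rho_0$ for every character which is less than $1$ on contractions; see \cite{GO}, \cite[\S5]{ABD} and \cite[Prop.~5.1]{AD1}. In case (II) we add a large multiple of such a function.

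Finally, let $-c$ be the coefficient of $\phi$ along a tip $C$. The right side of \eqref{model} is strictly psh near $C$. It has the same coefficient as $\phi$ along $C$, and also along $C'$ because the areas of $C$ agree. Take $\rmax$ of it, with a very negative constant, and of $\phi+\eps\vartheta\log q$, where $\vartheta$ is a cut-off equal to $1$ near $C$ and $\eps$ is small.
\end{proof}

At a smooth point of $D'=\{s_1=0\}$ we call $(\log s_1,s_2)$ \emph{logarithmic coordinates}; at a node we use $(\log s_1,\log s_2)$. In these coordinates, potentials and $G$ have bounded first and second derivatives. Fix a compact set $\mathcal X\subset\tilde S'$ whose interior maps onto $S'$ and contains the chosen tips.

\begin{prop}\label{conc}
Let $N>0$. After shrinking the sets $V$, there are psh potentials $\phi_T$, defined for large $T$, with $\phi_T-\phi_0$ smooth and with the following properties.
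\begin{enumerate}
\item[\rm(a)] There are $\delta>0$ and $d_T\ge\delta T$ such that, on $\mathcal X$, $\phi_T$ is a function of $G$ where $G<d_T+1$. Where $G\ge d_T$, its first and second derivatives in logarithmic coordinates are $O(T)$.
\item[\rm(b)] There are $0<x_0<x_1<x_2<x_3$ such that, on each $V$, $\phi_T$ is a function of $G$ where $G<x_1T$, and
\begin{align*}
\phi_T&=T\,\Phi(\phi_0/T,G/T)&&\text{where } G\ge x_0T,\\
\phi_T&=\phi_0+T\,\eta(G/T)&&\text{where } G\ge x_2T.
\end{align*}
The functions $\Phi$ and $\eta$ do not depend on $T$. The first and second derivatives of $\Phi$ are bounded on the range concerned. The function $\eta$ is convex and eventually constant, and $\eta'(x_3)\le-N$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case} (III). Choose a smooth convex $m:\R\to\R$ equal to $1$ for $x\le\frac12$ and to $x$ for $x\ge2$. For $y>0$ put $\mu(x,y)=y\,m(x/y)$. Then $\mu$ is convex and homogeneous of degree one, and both its partial derivatives lie in $[0,1]$. Let
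$$\rho=T\,(G/T)^{-\nu},$$
a positive psh automorphic function.

Choose a positive potential $\phi_+$, with all coefficients positive, which is a multiple of $G$ on each $V$. Scale it so that $\phi_0-s\phi_+$ is strictly psh near $D'$ for $0\le s\le1$, and so that $\phi_1=\phi_0-\phi_+$ still has positive coefficients on the spine.

Choose disjoint, relatively compact neighbourhoods $U$ of the trees, equivariantly. Outside them put $\psi=\mu(\phi_1,\rho)$. On the trees $\phi_1$ may tend to $-\infty$, so a correction is needed. Fix one $U$ in each orbit. There are $c_0,N_0>0$ such that, where $G$ is large, $\phi_1\ge2c_0G$ near $\del U$ and $\phi_1+N_0G\ge2c_0G$ on $U$. Take a smooth function $\varsigma\ge0$ which vanishes where $x^{-\nu}\ge c_0x$ and equals $N_0x$ for large $x$. On $U$ put
$$\psi=\mu\big(\phi_1+T\varsigma(G/T),\rho\big)-T\varsigma(G/T).$$
Near $\del U$, either $\varsigma(G/T)=0$, or $\phi_1\ge2\rho$ and both definitions give $\phi_1$. So $\psi$ extends to an automorphic function. For some $x_2$, it equals $\phi_1$ on $\mathcal X\cap\{G\ge x_2T\}$. Now put
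$$\phi_T=\psi+\mu(\phi_+,\Lambda\rho),$$
with $\Lambda$ large and independent of $T$.

On $\mathcal X\cap\{G\le x_2T\}$ the second term is $\Lambda\rho$, and
$$dd^c\psi\ge-\mathrm{const}\cdot T^{-1}dG\wedge d^cG.$$
For large $\Lambda$, then, $dd^c\phi_T$ dominates a positive multiple of $dG\wedge d^cG$ there. On the rest of $\mathcal X$,
$$dd^c\phi_T\ge dd^c\phi_1+\mu_x\,dd^c\phi_+>0.$$
We have $\phi_T=\phi_0$ where $G/T$ is large, and $\phi_T=(1+\Lambda)\rho$ where $G/T$ is small. In between, $\phi_T/T$ is locally a fixed smooth function of the bounded quantities $\phi_1/T$, $\phi_+/T$, $G/T$. This gives (a) and (b). Indeed, if $\phi_+=c_1G$ on $V$, then $\eta(x)=\mu(c_1x,\Lambda x^{-\nu})-c_1x$, and $\eta'(x_2+1)\le-N$ for large $\Lambda$.

\smallskip
\emph{Case} (II). Around each centre $p$ of $\tilde S'\to\tilde S_0$, taken modulo $\Gamma$, choose small balls $U'\Subset U$ on which $G\ge1$. Modify $\rho_0$ inside $U'$ by adding a small cut-off logarithmic pole at $p$ and taking a regularized maximum with $\rho_0(p)/2$. The new $\rho_0$ is positive, psh, constant near $p$, and strictly psh outside the balls $U'$. Shrink the sets $V$ so that $\rho_0$ is constant on each.

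Over $U$ the function $\phi_0$ is bounded above, being psh on a punctured ball. Increase $N$ so that $N\ge4$ and $\phi_0\ge-NG/2$ there. Let $\vartheta\ge0$ be smooth, equal to $0$ near $\overline{U'}$ and to $6$ near $\del U$. Over $U$ put
$$\psi=T\,\rmax\Big(\frac{\phi_0}T,\,N\big(1-\tfrac GT-\vartheta\big)\Big)+T\,\rmax\Big(0,\,N\big(5-\tfrac GT-\vartheta\big)\Big)+\Lambda T\rho_0 .$$
This equals $\phi_0+\Lambda T\rho_0$ near $\del U$ and where $G\ge6T$. We extend it by that formula and by automorphy. For large $\Lambda$ the last term absorbs $dd^c\vartheta$, so $\psi$ is psh. Also, $\psi/T$ lies between two positive constants on $\mathcal X\cap\{G\le T/2\}$.

Let $\rho=Te^{\nu(T/4-G)}$. Define $\phi_T=\mu(\psi,\rho)$ on $\{\rho\ge\rho_0\}$, and $\phi_T=\psi$ elsewhere. On $\mathcal X$ the passage from $\rho$ to $\psi$ takes place where $G-T/4$ is bounded. This gives (a), with $d_T=T/4-\mathrm{const}$. On $V$, the first term of $\psi$ is $N(T-G)$ for $G\le T/2$, and $\phi_0$ for $G\ge3T$. This gives (b), with $(x_0,\dots,x_3)=(\frac13,\frac12,3,4)$.
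\end{proof}

\begin{lem}\label{global}
In case \textup{(III)} too, $\phi_0$ can be taken strictly psh everywhere.
\end{lem}

\begin{proof}
Fix one large $T$. Then $\phi_T=\phi_0$ is strictly psh on a closed invariant neighbourhood $\mathcal N$ of $D'$. Elsewhere $dd^c\phi_T$ dominates a positive multiple of $dG\wedge d^cG$.

As recalled in Appendix~\ref{app}, $\tilde S_0$ contains a punctured ball with coordinates $(\zeta',\zeta)$ in which $D_0=\{\zeta=0\}$ and $G=-\log|\zeta|$. Every point outside $D_0$ tends to the centre of this ball under iteration of $\gamma$. Consider
$$v=\vartheta_1(\zeta')\,\vartheta_2(|\zeta|)\,|\zeta'|^2.$$
Here $\vartheta_1$ is a cut-off equal to $1$ near $0$, and $\vartheta_2\ge0$ has compact support in $(0,\eps)$. For small $\eps$, the part of the support of $v$ where $\vartheta_1$ is not locally equal to $1$ lies in the interior of $\mathcal N$. By compactness, $\vartheta_2$ can be chosen so that the translates of the interior of $\{\vartheta_1=1,\ \vartheta_2>0\}$ cover the closure of the complement of $\mathcal N$.

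The locally finite sum $\tilde v=\sum_j\chi(\gamma)^{-j}v\circ\gamma^j$ is automorphic and vanishes near $D'$. Outside the interior of $\mathcal N$, the form $dd^c\tilde v$ is positive on the kernel of $dG\wedge d^cG$. Hence $\phi_T+\eps'\tilde v$ is strictly psh for small $\eps'>0$. It agrees with $\phi_0$ near $D'$, and we take it as the new $\phi_0$.
\end{proof}

From now on $\phi_0$ is strictly psh, and $\phi_T$ is obtained from it by Proposition~\ref{conc}.

\begin{lem}\label{small}
For the flow of $\phi_T$ we have $u_t\to0$ as $T\to\infty$, uniformly on $S'\times[0,1]$.
\end{lem}

\begin{proof}
Consider a trajectory outside $D'$, over the time interval $[0,1]$. Suppose first that $\phi_T$ is a function of $G$ near each of its points. Locally $G$ is the real part of a holomorphic function, and $X$ is tangent to the level curves of that function. So $\omega_t=t\,dd^c\phi_T$, which has square zero, and $u_t=0$.

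Otherwise, after a deck transformation, the trajectory contains a point of $\mathcal X$ near which $\phi_T$ is not a function of $G$. There $G\ge d_T+1$, so the point is close to $D'$. We may assume it lies either in one of finitely many logarithmic charts meeting no tip, or in $\{q<q_0/2\}\subset V$.

In a chart meeting no tip, all components of $D'$ are multiple. The coefficient of $\sigma$ in logarithmic coordinates, and its first derivatives, are therefore $O(e^{-c'G})$ for some $c'>0$. By (a), $X$ and its first derivatives are $O(Te^{-c'\delta T})$ where $G\ge d_T$. The trajectory thus stays in that region, and $d\Psi_t=\mathrm{Id}+o(1)$. It follows that $\omega_t=O(T)$ and $u_t=O(T^2e^{-2c'\delta T})$.

In $V$ the point satisfies $G\ge x_1T$. We use the coordinates $z$ and $\xi=\log w$. Then $\Omega=-i\,dz\wedge d\xi$, and the flow is
\begin{equation}\label{ode}
\dot z=\del_\tau\phi_T,\qquad\dot\xi=-2\,\del_z\phi_T .
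\end{equation}
Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\varrho=(T^{-1}+q)^{1/2}$. By (b) and \eqref{model}, where $G\ge x_0T$ we have $\dot z=O(1)$ and $\dot\xi=O(\langle z\rangle^{-1})$, and
$$\del_\tau^2\phi_T=O(\varrho^2),\qquad\nabla_z\del_\tau\phi_T=O(\varrho^2\langle z\rangle^{-1}),\qquad\nabla_z^2\phi_T=O(\langle z\rangle^{-2}).$$
In particular $\frac d{dt}\log q=O(\langle z\rangle^{-1})$, and this is exponentially small where $q\ge q_0/2$. So the trajectory stays in $V\cap\{G\ge x_0T\}$. Along it, $\langle z\rangle$ and $\varrho$ change by bounded factors.

Rescale the coordinates to $(z/\langle z\rangle,\varrho\,\xi)$, freezing the two factors at their initial values. The linearization of \eqref{ode} then has norm $O(\varrho/\langle z\rangle)$. Now
$$\varrho^2/\langle z\rangle^2\le T^{-1}+q^{1-1/d}|w|^{2/d}\longrightarrow0 .$$
Thus $d\Psi_t=\mathrm{Id}+o(1)$ in holomorphic coordinates in which $\Omega$ is constant. By \eqref{flow}, $\omega_t=o(|\Omega|)$, and so $u_t=o(1)$.
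\end{proof}

For each $T$, choose $\eps_T\in(0,\frac12)$ so small that Lemma~\ref{small} remains true for the strictly psh potentials
$$\phi=(1-\eps_T)\phi_T+\eps_T\phi_0.$$
This is possible because $S'$ is compact. By Lemma~\ref{ham}, the time-one form $\omega$ of $\phi$ is a bi-Hermitian form in $\cc'$ when $T$ is large. This proves the theorem if $S=S'$.

\medskip
It remains to blow up the points $z_i$ of a tip $C$, with prescribed areas $2\pi h_i$. Since $\cc$ is positive on the strict transform of $C$, we have $b_0:=\sum h_i<b$. Put $H=\max h_i+2$.

Let $f_1$ be a smooth subharmonic function equal to $b_0\log|z|$ for $|z|\ge1$. For a large $R$, put
$$f_R(z)=f_1(z/R)+b_0\log R,\qquad f=f_R+\tfrac12(b-b_0)\log(R^2+|z|^2).$$
We use this $f$ in \eqref{model}. In Proposition~\ref{conc} we take $N$ with $gN\ge2(H+2)$ at every tip.

Near $C$ the form $\omega$ is circle-invariant, so it is given by a pair $(\tau,B)$ as in \eqref{ansatz}. We normalize $h=0$ on $C$.

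\begin{lem}\label{back}
For large $T$, the pair $(\tau,B)$ is defined on $\{|z|\le3R,\ 0\le h\le H+1\}$. On this set, as $T\to\infty$ with $R$ large and fixed,
$$B\ge\Delta f-c_2R^{-3}-o(1),\qquad A\to+\infty$$
uniformly, with $c_2$ independent of $R$.
\end{lem}

\begin{proof}
Consider trajectories starting in $\{|z|\le3R,\ G\ge x_3T\}$. Along them
$$\phi=c\tau+f(z)+q+(1-\eps_T)\,T\eta(-g\tau/T)+\mathrm{const}.$$
So $0<\phi_{\tau\tau}=O(1/T)$, and all second derivatives of $\phi-f$ in $(x,y,\tau)$ are $O(\phi_{\tau\tau})$. By \eqref{flow},
$$h=\int_0^1(\phi_\tau-c)\circ\Psi_t\,dt,$$
and the integrand oscillates by $O(1/T)$. Our choice of $N$ gives $h>H+1$ where $G=x_3T$, which proves the first claim. By \eqref{ode}, we also have $|z_t-z|\le|c|+H+2$ whenever $h\le H+1$.

Let $e=\int_0^1\phi_{\tau\tau}\circ\Psi_t\,dt=O(1/T)$. Linearizing \eqref{ode} gives
$$d\Psi_t=O(1),\qquad dz_t=dz+O(e),\qquad\del_\tau\xi_t=1+O(e).$$
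Therefore, in the coordinates $(x,y,\tau,\theta)$,
$$\omega=\Big(\int_0^1\Delta f(z_t)\,dt\Big)dx\wedge dy+O(e),\qquad\omega(\del_\tau,\del_\theta)=\frac{\del h}{\del\tau}=e+O(e^2).$$
By \eqref{uB}, $B=\int_0^1\Delta f(z_t)\,dt+O(e)$. Since $|\nabla\Delta f|=O(R^{-3})$, the bound on $B$ follows. In particular $B$ is bounded below by a positive constant. Then $A=B(1-u)/u\to+\infty$ by Lemma~\ref{small}.
\end{proof}

We now cut off the monopoles with poles $P_i=(z_i,h_i)$ and parameter $\frac12$. For this parameter $v=x+h$. The function
$$K^0=\tfrac12\log\big((r+v)(r-x)\big)$$
is harmonic in the variables $(x,y,v)$. In the variables $(x,y,h)$ it satisfies
$$(\del_h-\del_x)K^0=(2\del_h-\del_x)\tau^0,\qquad-\Delta K^0=2\del_h(\del_h-\del_x)K^0 .$$
Integrate along the segments from $P_i^*$ to $P_i$, and put
$$K(z,h)=-\sum_i\int_0^{h_i}K^0(z-z_i-h_i+s,\ h+h_i-2s)\,ds .$$
Then $K$ is smooth on $\HH$ outside a compact subset of $\{h\le H-2\}$. There
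$$K_h-K_x=\sum\tau_{P_i},\qquad-\Delta K=\sum B_{P_i}.$$
The function $K^0-\log|z|$ is homogeneous of degree zero and vanishes for $h=0$. So for $h\le H$ and $|z|$ large, the $z$-derivatives of $K+b_0\log|z|$ of order $l$ are $O(|z|^{-1-l})$.

Let $\vartheta_1(h)$ be a cut-off equal to $1$ on $[0,H-1]$ and to $0$ for $h\ge H$. Let $\vartheta_2$ be a cut-off equal to $1$ on the unit disc and supported in the disc of radius $2$. Put
$$\hat K=\vartheta_1(h)\,\vartheta_2(z/R)\,(K+f_R),\qquad(\hat\tau,\hat B)=(\hat K_h-\hat K_x,-\Delta\hat K).$$
Where both cut-offs equal $1$, this is to be read as
$$(\hat\tau,\hat B)=\Big(\sum\tau_{P_i}-\del_xf_R,\ \sum B_{P_i}-\Delta f_R\Big).$$
The pair $(\hat\tau,\hat B)$ solves \eqref{linear} and is supported in $\{|z|\le2R,\ h\le H\}$. By \eqref{monopos} and the decay just noted, $4\hat\tau_h-\hat B$ is bounded below, and
$$\hat B\ge-\Delta f_R-c_3R^{-3},$$
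with $c_3$ independent of $R$.

On $|z|\le2R$ we have $\Delta(f-f_R)\ge\frac2{25}(b-b_0)R^{-2}$. Fix $R$ so that this exceeds $(c_2+c_3)R^{-3}$, and then take $T$ large. By Lemma~\ref{back}, the pair $(\tau+\hat\tau,B+\hat B)$ satisfies \eqref{AB}. By Lemma~\ref{extend}, it defines a form satisfying \eqref{BH} on the blown-up neighbourhood, with areas $2\pi h_i$ on the $E_i$.

We do this at every tip, equivariantly. The new form differs from the pull-back of $\omega$ by forms compactly supported in blown-up bidiscs. The two classes therefore differ by a combination of exceptional curves, and this combination is fixed by the areas. Hence the new class is $\cc$. \qed

\section{Proof of Theorem~\ref{reduced}: existence}

Let $\cc$ be positive with $\Theta(\cc)<1$, and assume first that $\gamma$ is as in \eqref{normal}. We take the poles $(z_i,h_i)$ and $(0,\ell_1),\dots,(0,\ell_n)$, with a common parameter $u$ close to $1$.

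For each pole $P$ there is a function $e_P$ such that $\tau_P-e_P$ is smooth near $0\in\HH$ and vanishes at $0$. If $z_P=0$, the identity $r+v=|z|^2/(r-v)$ gives
$$e_P=\log|z|-\log h_P+\tfrac12\log u .$$
If $z_P\ne0$, then $e_P$ is the constant $\tau_P(0)=\frac12\log\frac{r+v}{r+v^*}$, where
$$v=-\frac{h_P+2ux_P}\kappa,\qquad v^*=\frac{h_P-2u(x_P+h_P)}\kappa,$$
$$r^2=|z_P|^2+v^2=|z_P+h_P|^2+v^{*2}.$$
As $u\to1$, both $\kappa v$ and $\kappa v^*$ tend to $-(2x_P+h_P)$. If $2x_P+h_P<0$, it follows that $e_P\to0$. If $2x_P+h_P=0$, then $v,v^*\to0$ and again $e_P\to0$. If $2x_P+h_P>0$, the identity above gives $e_P\to\log|z_P/(z_P+h_P)|$. In all cases
$$e_P\longrightarrow-\log\max(1,|1+h_P/z_P|).$$

Define a constant $a_0>0$ by
$$\log a_0=\log|a|+n\log|z|-\sum_Pe_P.$$
Then $a_0\to\Theta(\cc)$ as $u\to1$, so we may fix $u$ with $a_0<1$.

The Hopf surface defined by $(z,w)\mapsto(\lambda z,a_0w)$ has an invariant bi-Hermitian form for $\Omega$: apply Lemma~\ref{ham} to a small multiple of an invariant strictly psh automorphic function. Its moment map identifies the orbit space with $\HH\setminus\{0\}$, as explained at the start of Section~\ref{converse}. Let $(\tau_*,B_*)$ be the corresponding pair. It satisfies
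$$\tau_*(\lambda p)=\tau_*(p)+\log a_0,\qquad B_*(\lambda p)=\lambda^{-1}B_*(p).$$
Now put
\begin{align*}
\tau(p)&=\tau_*(p)+\sum_P\Big(\sum_{k\le0}\tau_P(\lambda^kp)+\sum_{k>0}(\tau_P-e_P)(\lambda^kp)\Big),\\
B(p)&=B_*(p)+\sum_P\sum_{k\in\Z}\lambda^kB_P(\lambda^kp).
\end{align*}
On a compact subset of $\HH\setminus\{0\}$, all but finitely many terms are smooth, and the tails converge geometrically with all derivatives. The pair solves \eqref{linear}, and it satisfies \eqref{AB} by \eqref{monopos}. Since $\tau_h\ge\del_h\tau_*$, the function $\tau$ runs from $-\infty$ to $+\infty$ on each vertical line free of poles. It does so too on each interval into which poles cut a vertical line.

If $n>0$, the poles on the axis $z=0$ are at the heights $\ell_j$, $j\in\Z$, because $\ell_{j+n}=\lambda\ell_j$. Along the interval $(\ell_{j+1},\ell_j)$ the function $\tau-j\log|z|$ is smooth, so this interval corresponds to $C_j$.

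By Lemma~\ref{extend}, formula \eqref{ansatz} defines a smooth closed form $\omega$ on all of $\tilde S$ which satisfies \eqref{BH} and has the periods of $\cc$. Finally, $B(\lambda p)=\lambda^{-1}B(p)$, and
\begin{equation}\label{auto}
\tau(\lambda p)-\tau(p)=\log a_0+\sum_Pe_P(\lambda p)=\log|a(\lambda z)^n| .
\end{equation}
Hence $h\circ\gamma=\lambda h$ and $\gamma^*\omega=\lambda\omega$. By Lemma~\ref{periods}, $\omega$ is an invariant bi-Hermitian form in $\cc$.

\medskip
Consider now $\gamma_\eps(z,w)=(\lambda z+\eps w^m,aw)$. Rescaling $w$ changes neither $\Omega$ nor the points $(z_i,0)$, so we may take $\eps>0$ as small as we like. The cover $\tilde S$ does not depend on $\eps$. Let $\omega$ be the form just built for $\gamma_0$. We have $\gamma_\eps=\gamma_0\circ g_\eps$, where $g_\eps$ is the flow of the pluriharmonic function $\operatorname{Re}(w^m)/m\lambda$.

Take a sphere $\Sigma$ about the origin which avoids the centres. Cut off this function so that it is unchanged near $\Sigma$ and vanishes near $\gamma_0\Sigma$, and let $\Psi_\eps$ be the new flow. By \eqref{flow},
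$$\omega'=\Psi_\eps^*(\Omega+\omega)-\Omega$$
is smooth, real and closed, and tends to $\omega$ as $\eps\to0$. For small $\eps$ it therefore satisfies \eqref{BH} near the shell bounded by $\Sigma$ and $\gamma_0\Sigma$. It equals $g_\eps^*\omega$ near $\Sigma$ and $\omega$ near $\gamma_0\Sigma$. So $\gamma_\eps^*\omega'=\lambda\omega'$ near $\Sigma$, and $\omega'$ extends from the shell to a $\gamma_\eps$-automorphic form with the same periods.

This proves (i) and the sufficiency in (ii). \qed

\section{Towards a converse}\label{converse}

We prove the necessity in Theorem~\ref{reduced}(ii). Let $\omega$ be an invariant bi-Hermitian form, and normalize its moment map by $h=0$ on $D$. Then $h\circ\gamma=\lambda h$, and $h$ increases strictly along each fibre of $z$. So $(z,h)$ maps $\tilde S$ to $\HH\setminus\{0\}$. This map is equivariant and $S$ is compact, so it is proper. It follows that it identifies the orbit space with $\HH\setminus\{0\}$.

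The isolated fixed points go to the poles $(z_i,h_i)$, $(0,\ell_j)$ and their dilates. The form $\omega$ is given by a pair $(\tau,B)$, and $\tau(\lambda p)-\tau(p)=\log|a(\lambda z)^n|$ as in \eqref{auto}.

Near a fixed point over $P$, use the chart $(\zeta_1,\zeta_2)=(w_j,1/w_{j+1})$. Then $z-z_P=\zeta_1\zeta_2$, and
$$h-h_P=c_1|\zeta_1|^2-c_2|\zeta_2|^2+\operatorname{Re}(c_3\zeta_1\zeta_2)+O(|\zeta|^3),\qquad c_1,c_2>0.$$
The differential of $(z,h)$ thus has a right inverse of norm $O(1/|\zeta|)$. Since $\tau=j\log|z-z_P|+\log|\zeta_1|$, this gives
\begin{equation}\label{grad}
|\nabla\tau|=O(|z-z_P|^{-1}).
\end{equation}
The same bound holds for $A$ and $B$, by \eqref{AB}. A cut-off argument now shows that the distribution $\Delta\tau+B_h-B_x$ has no part supported at the poles. It is the measure $2\pi j\,dh$ on the vertical lines through them, where $j$ drops by one as we pass up through a pole. Differentiating in $h$, we obtain
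\begin{equation}\label{dist}
\tfrac14(\Delta A+\Delta'B)=-2\pi\sum_P\delta_P,\qquad\Delta'=(2\del_h-\del_x)^2+\del_y^2 .
\end{equation}

Let $s=\log|1+h/z|$. This function is invariant under dilations. Where it is finite, it is annihilated by both $\Delta$ and $\Delta'$. Put
$$\mathcal E=\tfrac14A\,(s_x^2+s_y^2)+\tfrac14B\,\big((2s_h-s_x)^2+s_y^2\big)\ge0 .$$
Let $\vartheta_1,\vartheta_2\ge0$ be bump functions of integral one, compactly supported in $(0,\delta)$ and $(N,N+1)$ respectively; we take $\vartheta_2$ to be a translate of a fixed function. Let $m$ vanish on $(-\infty,0]$ and satisfy $m''=\vartheta_1-\vartheta_2$. Then $m(s)$ is smooth on $\HH\setminus\{0\}$ and vanishes near $h=0$. Pair it with \eqref{dist} on the compact quotient of $\HH\setminus\{0\}$ by $p\mapsto\lambda p$. This gives
\begin{equation}\label{test}
\int\vartheta_1(s)\,\mathcal E+2\pi\Big(n\,m(+\infty)+\sum_im\big(s(z_i,h_i)\big)\Big)=\int\vartheta_2(s)\,\mathcal E .
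\end{equation}
Near a generic point of $\{h=0,\ x>0\}$, both $B$ and $s_h$ are bounded below by positive constants, and $s_x$ is small. So the first integral is at least some $c>0$ which does not depend on $\delta$ or $N$.

To evaluate the right side, put $z=\zeta h$. On the support of $\vartheta_2(s)$,
$$s=-\log|\zeta|+O(e^{-N}),\qquad\mathcal E=\tau_h\,|z|^{-2}\big(1+O(e^{-N})\big).$$
Choose $h_*\in(\ell_1,\ell_0)$, or any $h_*>0$ if $n=0$. By the automorphy of $\tau$,
$$\int_{\lambda h_*}^{h_*}\tau_h(\zeta h,h)\,dh=-\log|a(\lambda\zeta h_*)^n|-\int_{\lambda h_*}^{h_*}(x\tau_x+y\tau_y)\,\frac{dh}h .$$
As $\zeta\to0$, the function $x\tau_x+y\tau_y$ tends to $j$ on $(\ell_{j+1},\ell_j)$, and it is bounded by \eqref{grad}. The last integral therefore tends to $\sum_{j=1}^n\log(\ell_j/\lambda h_*)$. Writing $\bar s=\int s\,\vartheta_2(s)\,ds$, we conclude that
$$\int\vartheta_2(s)\,\mathcal E=2\pi\big(n\bar s-\log(|a|\ell_1\cdots\ell_n)\big)+o(1)\qquad(N\to\infty).$$
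On the other hand, $m(+\infty)\ge\bar s-\delta$, and $m(s)\ge\max(s,0)-\delta$ for $s\le N$. Let $N\to\infty$ and then $\delta\to0$ in \eqref{test}. We get $2\pi\log\Theta([\omega])\le-c<0$. This completes the proof of Theorem~\ref{reduced}. \qed

\medskip
Because \eqref{BH} is not linear, one cannot reduce to the invariant case by averaging. To determine the bi-Hermitian classes of all pairs satisfying (H), it remains to answer the following.

\begin{question}\label{q}
If $D\ne0$ is reduced, does every bi-Hermitian form satisfy $\Theta([\omega])<1$?
\end{question}

\section{Examples}

Let $S$ be a parabolic Inoue surface as in \eqref{normal} with $n=1$. A class is determined by the area $\mathcal A$ of $C_1$, and $2\pi\ell_1=\mathcal A/(1-\lambda)$. Invariant bi-Hermitian forms exist exactly when
$$0<\mathcal A<2\pi(1-\lambda)/|a|.$$
So the threshold is already present on minimal surfaces.

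\medskip
Let $S$ be a diagonal Hopf surface as in \eqref{normal}, blown up at one point. If $z_1=1$, the range is $0<h_1<|a|^{-1}-1$. Replacing $\sigma$ by $-\sigma$ changes $z_1$ to $-1$, and the range becomes $0<h_1<|a|^{-1}+1$. The threshold thus depends on the phase of $\sigma$.

\medskip
By contrast, take the Hopf surface with contraction $(a_1z,a_2w)$ and the Poisson structure $\sigma=w^m\del_z\wedge\del_w$, where $m\ge2$ and $a_1a_2^{1-m}\in(0,1)$. Perform any sequence of blow-ups, each centred on the current zero divisor. Hypothesis (H) holds by \cite{GO,Tr}. By Theorem~\ref{main}, the rational curves can be given arbitrary positive areas.

\appendix

\section{The surfaces satisfying (H)}\label{app}

We prove Proposition~\ref{list}, following \cite{Dl}, \cite[App.~A]{ABD} and \cite{AD3}. The statement about centres holds because $\Omega$ has no zeros.

We use the lcK form $F$ in two ways. First, $\mathcal L$ has negative Gauduchon degree \cite[\S3]{ABD}; in particular $\chi\ne1$. Second, a psh function $\psi$ on $\tilde S$ with character $\chi^{-1}$ must be pluriharmonic, since $\int_SF\wedge dd^c\psi=0$. The same is true on finite covers of $S$.

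\medskip
Suppose $b_2(S_0)=0$. Then $S_0$ is a Hopf surface or an Inoue--Bombieri surface \cite{Te1}. The latter have no curves, so $\mathcal K\cong\mathcal L$ would have negative degree. This is excluded by \cite{Te2}.

For a Hopf surface, $\Gamma$ has a central subgroup of finite index generated by a contraction $\gamma$ in normal form \cite{Ko}. Let $a_1,a_2$ be its eigenvalues, with $\gamma^*z_2=a_2z_2$. Taking for $\psi$ a positive power of $|z_2|$ shows that $\chi(\gamma)<1$. Write $\Omega=dz_1\wedge dz_2/f$. Then $f\circ\gamma=cf$ with $|c|>|a_1a_2|$.

If $\gamma$ is not diagonal, $f$ is invariant under its unipotent part, and so is a multiple of a power of $z_2$. If $\gamma$ is diagonal, no monomial of $f$ is divisible by $z_1z_2$, so $f=c_1z_1^p+c_2z_2^{p'}$. If both terms occur, then $1/p+1/p'>1$, and $f$ can be used as a coordinate. In all cases $f=\zeta^m$ for a coordinate $\zeta$ which is an eigenfunction of $\gamma$. The case $m=0$ is $D=0$.

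Let $m\ge1$ and $\gamma'\in\Gamma$. The function $\gamma'^*\zeta/\zeta$ is holomorphic and $\gamma$-invariant, hence constant. As $b_1=1$, some positive power of $|\zeta|$ is automorphic. For $m\ge2$ this is case (II). For $m=1$, the residue of $\Omega$ shows that $\gamma'$ acts on the line $\{\zeta=0\}$ as multiplication by $\chi(\gamma')$. The action is free, so $\chi$ is injective and $\Gamma$ is cyclic. This is case (I) with $n=0$.

\medskip
Suppose $b_2(S_0)>0$. A minimal surface of class VII with $b_2>0$ and a numerically anticanonical divisor is a Kato surface \cite{Dl}. On an Inoue--Hirzebruch surface $\mathcal L^2$ would be trivial (see the proof of \cite[Prop.~A.1]{ABD}), which is impossible.

Let $S_0$ be an Enoki surface, with cycle $Z$. The divisor $D_0$ is orthogonal to each component of $Z$, and $D_0^2=-b_2<0$. So $D_0$ contains another curve, and $S_0$ is a parabolic Inoue surface. If $E$ is its elliptic curve, then $-\mathcal K=E+Z$ and $D_0=E+jZ$. Since $\mathcal L=(j-1)Z$ has negative degree, $j=0$. In the standard coordinates, $\Omega$ is thus a multiple of $dz\wedge dw/w$, and $\lambda=\chi(\gamma)$ is real and positive. Rescaling $z$ gives \eqref{normal}.

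Finally, let $S_0$ be intermediate. Its curves form a connected set, $D_0\ne0$, and $D_0\cdot C=-\mathcal K\cdot C\le0$ for each curve $C$. So $D_0$ contains all the curves.

By Favre's normal form \cite{Fa}, $S_0$ is defined by a contracting germ in coordinates $(\zeta',\zeta)$ whose second component is $\zeta^k$, with $k\ge2$. A punctured ball about the origin embeds in $\tilde S_0$ and meets $D_0$ in $\{\zeta=0\}$. Outside this curve $\gamma$ acts as the germ, and every point of $\tilde S_0\setminus D_0$ enters the ball under iteration. Hence $-\log|\zeta|$ extends by $G\circ\gamma=kG$ to the function $G$ of case (III). It is minus the Green function of \cite{DO}.

Write $\chi(\gamma)=k^{-\nu}$, where $\nu\neq0$. If $\nu<0$, take $\psi=G^\nu$. If $0<\nu\le1$, take $\psi=-G^\nu$. In both cases $\psi$ is psh with character $\chi^{-1}$ and is not pluriharmonic. So $\nu>1$, which is the bound of \cite{AD3}. \qed

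\end{document}
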